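\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{\scshape Sharp Thresholds for Permutation Recovery\\ in the Permuted Monotone Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $\Pi$ from $Y=\Theta\Pi+Z$, where the $n\times p$ matrix $\Theta$ has nondecreasing rows and $Z$ is Gaussian noise of variance $\sigma^2$. Ma, Cai and Li analyzed a spectral estimator under a lower bound $\gamma$ on the minimal signal gap, together with conditions on the eigengap, the spacing of the columns and the dimensions. We remove all of these additional conditions. We determine the minimax Kendall's tau risk for every $n$, $p$ and $\gamma$, up to universal constants in the prefactor and the exponent, and show that the spectral estimator attains it. We also find the sharp threshold for exact recovery as $p\to\infty$, for arbitrary $n$. It is $\gamma=2\sigma\sqrt{\log p}$ when $n\ll p^3\log p$, it is $\gamma=\sigma\{48n\log p/(ep^3)\}^{1/4}$ when $n\gg p^3\log p$, and it is given by a scalar variational problem in between. The spectral estimator reaches the threshold in the first regime, and a nonlinear reweighting of it does so in all regimes.

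\bigskip
\noindent\emph{KEY WORDS}: Exact recovery; Kendall's tau; Minimax lower bound; Singular vector perturbation; Sorting.
\end{abstract}

\section{INTRODUCTION}

\subsection{Motivation from Microbiome Studies}

The sequencing coverage of a dividing bacterium changes monotonically with the distance from its replication origin. For a genome assembled from fragments, called contigs, these distances are unknown, and the contigs must be ordered before a growth rate can be estimated. Gao and Li (2018) order them along the first principal component of the coverages in several samples. Ma, Cai and Li (2021a), henceforth MCL, built a statistical model for this step and proved recovery guarantees. They asked whether their global signal strength condition is needed, and what the minimax rate is when the gap between neighboring contigs is small relative to the noise. This paper answers both questions.

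\subsection{The Permuted Monotone Matrix Model}

Let $n\ge1$ and $p\ge2$. We observe $Y=\Theta\Pi+Z\in\R^{n\times p}$, that is,
\[
Y_{\cdot j}=\Theta_{\cdot\pi(j)}+Z_{\cdot j},\qquad 1\le j\le p,
\]
where $\pi(j)$ is the unknown rank of column $j$ and $Z$ has i.i.d.\ $N(0,\sigma^2)$ entries. In the \emph{general growth model} $\cD$, the matrix $\Theta$ is nonnegative with nondecreasing rows. In the \emph{linear growth model} $\cD_L\subset\cD$, we have $\theta_{ij}=a_i\eta_j+b_i$ with $a,b,\eta\ge0$ and $\eta$ nondecreasing.

Let $J=I-\mathbf 1\mathbf 1^\top/p$ and $\Theta'=\Theta J$. Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $\Theta'$, and let $u,v$ be its leading left and right singular vectors. If $\Theta'\neq0$, then $\lambda$ is simple and we may take $u\ge0$ and $v$ nondecreasing (see Section 7). The \emph{minimal signal gap} of MCL is
\[
\Gamma=\min_{j<p}\ip{u}{\Theta_{\cdot j+1}-\Theta_{\cdot j}}=\lambda\min_{j<p}(v_{j+1}-v_j).
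\]
In the linear model, $\Gamma=\|a\|\min_j(\eta_{j+1}-\eta_j)$. For $\gamma>0$, we write $\cD(\gamma)$ and $\cD_L(\gamma)$ for the subclasses with $\Gamma\ge\gamma$. Nothing else is assumed about $\Theta$.

\subsection{Related Problems and Earlier Work}

MCL prove exact recovery when $\Gamma\gtrsim\sigma\sqrt{\log p}$ and the eigengap $\Lambda=\lambda_1^2-\lambda_2^2$ is large. Their general results also assume $n\lesssim p$, and their partial recovery results assume nearly equal spacing. Ma, Cai and Li (2021b) estimate the extreme columns in a nearly rank-one version of the model. Flammarion, Mao and Rigollet (2019) and Pilliat, Carpentier and Verzelen (2023, 2024) study permuted monotone matrices under Frobenius-type losses, which do not control the order of close columns. We are not aware of an earlier improvement of the permutation recovery theorems of MCL.

Two features of our results have precedents in other models. The passage from a polynomial to an exponential ranking risk was found by Gao (2017), and by Chen, Gao and Zhang (2022) for Kendall's tau with pairwise comparisons. A dimension-adjusted signal-to-noise ratio of the same form as (\ref{rho0}) governs clustering in Gaussian mixtures (Ndaoud, 2022; Abbe, Fan and Wang, 2022). That nonnegativity helps in principal component analysis was shown by Montanari and Richard (2016).

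Linear forms of singular vectors were studied by Koltchinskii and Xia (2016) and, for small eigengaps, by Li, Cai, Poor and Chen (2021). Our perturbation lemma measures spectral separation by a sum over all gaps, an idea due to Zhong (2017) and Jirak and Wahl (2018). It uses an isotropic resolvent approximation in the manner of Knowles and Yin (2013). We also borrow the splitting of a positive kernel (Nummelin, 1984), the minimax Bayes argument (Donoho and Johnstone, 1994), and the division of Gaussian data by added noise (Tian and Taylor, 2018).

\subsection{Main Contributions and Organization}

Put $s_p^2=(p^3-p)/12$ and
\begin{equation}\label{rho0}
r=\frac{\gamma^2s_p^2}{n\sigma^2},\qquad \rho_0^2=\frac{\gamma^2}{\sigma^2}\cdot\frac{r}{1+r}.
\end{equation}
Let $\cR$ denote the minimax normalized Kendall's tau risk. Our first result is that, for all $n$, $p$ and $\gamma$,
\begin{equation}\label{rate}
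c\Big(1\wedge\frac1{p\rho_0}\Big)e^{-C\rho_0^2}\le\cR(\cD_L(\gamma))\le\cR(\cD(\gamma))\le C\Big(1\wedge\frac1{p\rho_0}\Big)e^{-c\rho_0^2}.
\end{equation}
The upper bound is attained by the estimator of MCL, which needs no tuning. Our second result is the sharp threshold for exact recovery in each of the two models, for arbitrary $n$ (Corollary \ref{cor}). Our third gives sharp constants for partial recovery whenever the risk tends to zero, apart from one regime of the general model described in Section 6.

The main obstacle is that the two leading singular values of a monotone matrix can be very close. We show that the minimal signal gap by itself limits the resulting instability:
\begin{equation}\label{relrank}
\sum_{k\ge2}\frac{\lambda_k}{\lambda-\lambda_k}\le\frac{C\lambda}{\Gamma p}.
\end{equation}

Section 2 defines the estimators. Sections 3 and 4 give the upper bounds for the linear and general models, and Section 5 gives the lower bounds. Section 6 discusses what remains open. The proofs are in Sections 7 and 8.

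\subsection{Notation and Definitions}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Inequalities, absolute values, positive parts $x_+$ and scalar functions act on vectors entrywise. A vector is \emph{centered} if its entries sum to zero. The symbols $N,N'$ denote independent standard normal variables or vectors, and $\Phi,\varphi$ are the standard normal distribution function and density. Constants $c,C>0$ are universal unless stated otherwise. In asymptotic statements $p\to\infty$, while $n$, $\gamma/\sigma$ and $\Theta$ may depend on $p$ in any way.

\section{PERMUTATION RECOVERY VIA PROJECTION AND REWEIGHTING}

\subsection{The Estimators}

Let $\hat u,\hat v$ be the leading singular vectors of $YJ$, with their common sign chosen so that $\|\hat u_+\|\ge\|(-\hat u)_+\|$. The \emph{spectral estimator} $\hat\pi$ is the vector of ranks of $\hat u^\top Y$, or equivalently of $\hat v$. This is the estimator of MCL. The sign rule is added so that our results do not have to allow for a reversal.

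The \emph{reweighted estimator} $\check\pi$ depends on a number $\tau\in(0,1)$ and a function $f:\R\to[0,\infty)$. Rescale so that $\sigma=1$, and draw independent standard Gaussian $Z^*\in\R^{n\times p}$ and $z^*\in\R^n$. Compute $\hat v$ as above from $Y^{(1)}=Y+Z^*/\tau$. With $Y^{(2)}=Y-\tau Z^*$, set
\begin{equation}\label{split}
X=\frac{Y^{(2)}\hat v+\tau\sqrt{1+\tau^2}\,z^*}{1+\tau^2},\qquad \tilde Y=Y^{(2)}-\frac{\sqrt{1+\tau^2}}{\tau}\,z^*\hat v^\top .
\end{equation}
Then $\check\pi$ is the vector of ranks of $f(X)^\top\tilde Y$. Here $X_i$ measures how informative row $i$ is, and the added noise makes the weights independent of the data they are applied to.

\subsection{Evaluation Criteria}

Exact recovery is measured by $P(\hat\pi\ne\pi)$. Partial recovery is measured by $\tau_K(\hat\pi,\pi)$, the fraction of the $\binom p2$ pairs of columns that are put in the wrong order. For a class $\mathcal C$, let $\cR(\mathcal C)=\inf_{\tilde\pi}\sup_{\Theta\in\mathcal C,\pi}\E\tau_K(\tilde\pi,\pi)$, where randomized estimators are allowed.

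Our benchmark is the risk of sorting $p$ numbers with spacing $x$ in standard normal noise,
\[
\Psi_p(x)=\frac{2}{p(p-1)}\sum_{k=1}^{p-1}(p-k)\,\Phi(-kx/\sqrt2)\ \ge\ c\Big(1\wedge\frac1{px}\Big)e^{-x^2}.
\]
If $p\to\infty$ and $px\to\infty$, then $\Psi_p(x)\sim(2/p)\sum_{k\ge1}\Phi(-kx/\sqrt2)$. In particular,
\begin{equation}\label{Psi}
\Psi_p(x)\sim\frac{2}{\sqrt\pi\,px}\quad(x\to0),\qquad \Psi_p(x)=\frac1p\,e^{-(1+o(1))x^2/4}\quad(x\to\infty).
\end{equation}
Hence, when $px\to\infty$, a factor $1+o(1)$ in front of $\Psi_p$ can be absorbed into its argument.

\subsection{Effective Signal-to-Noise Ratios}

\begin{definition}
For a finitely valued pair $(T,U)$ of nonnegative random variables independent of $N$, let $I(T,U)=\E[\E(U\mid T+N)^2]$. For $r>0$, define
\[
\kappa(r)=\inf_{\E T^2=r,\ \E TU>0}\frac{r\,I(T,U)}{(\E TU)^2},\qquad \kappa_L(r)=\inf_{\E T^2=r}\frac{I(T,T)}{r}.
\]
With $r$ as in (\ref{rho0}), put $\rho^2=\kappa(r)\gamma^2/\sigma^2$ and $\rho_L^2=\kappa_L(r)\gamma^2/\sigma^2$.
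\end{definition}

One should think of $T$ as the overall strength of a random row, and of $U$ as its increment between the two columns being compared. In the linear model the two are proportional.

\begin{proposition}\label{prop}
The functions $\kappa$ and $\kappa_L$ are continuous and nondecreasing, and
\[
\frac r{1+r}\le\kappa(r)\le\kappa_L(r)\le1\wedge\frac{Cr}{1+r}.
\]
Both tend to $1$ as $r\to\infty$, and both are asymptotic to $er$ as $r\to0$.
\end{proposition}

Thus $\rho_0\le\rho\le\rho_L\le C\rho_0$. All three are asymptotic to $\gamma/\sigma$ as $r\to\infty$.

\section{THE LINEAR GROWTH MODEL}

\begin{theorem}[Exact and Partial Recovery, Linear]\label{thm:lin}
One can choose $(\tau,f)$, depending only on $(n,p,\gamma/\sigma)$, so that the following hold uniformly over $\Theta\in\cD_L(\gamma)$ and $\pi$.
\begin{itemize}
\item[(i)] If $\liminf\rho_L^2/\log p>4$, then $P(\check\pi\ne\pi)\to0$.
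\item[(ii)] If $p\rho_0\to\infty$, then $\E\tau_K(\check\pi,\pi)\le\Psi_p((1-o(1))\rho_L)$.
\end{itemize}
\end{theorem}

For equally spaced columns and $\Gamma\asymp\sigma\sqrt{\log p}$, the global signal strength condition of MCL requires $n\lesssim p^{3/2}\log p$. Theorem \ref{thm:lin} allows $n\lesssim p^3\log p$, and Section 5 shows that this range cannot be enlarged.

\section{THE GENERAL GROWTH MODEL}

For an individual $\Theta\in\cD$ with $\Gamma>0$, define
\[
\rho_\Theta^2=\frac{\Gamma^2}{\sigma^2}\cdot\frac{\lambda^2}{\lambda^2+n\sigma^2}.
\]
Since $\lambda\ge\Gamma s_p$, we have $\rho_\Theta\ge\rho_0$ on $\cD(\gamma)$.

\begin{theorem}[Spectral Estimator, General]\label{thm:spec}
For all $n\ge1$, $p\ge2$, $\pi$, and $\Theta\in\cD$ with $\Gamma>0$,
\[
P(\hat\pi\ne\pi)\le Cp\,e^{-c\rho_\Theta^2},\qquad \E\tau_K(\hat\pi,\pi)\le C\Big(1\wedge\frac1{p\rho_\Theta}\Big)e^{-c\rho_\Theta^2}.
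\]
Moreover, $P(\hat\pi\neq\pi)\to0$ if $\liminf\rho_\Theta^2/\log p>4$, and $\E\tau_K(\hat\pi,\pi)\le\Psi_p((1-o(1))\rho_\Theta)$ if $p\rho_\Theta\to\infty$.
\end{theorem}

\begin{remark}
Each of Theorems 1--4 of MCL assumes $\Lambda\gtrsim n\sigma^2$, which already gives $\rho_\Theta\asymp\Gamma/\sigma$. Their general theorems also require $\Lambda\gtrsim\max_j\|\Theta_{\cdot j+1}-\Theta_{\cdot j}\|^2$, and this can fail for very strong signals. For example, take the two rows $\theta_{1j}=\gamma j+H1\{j>1\}$ and $\theta_{2j}=\gamma j+H1\{j=p\}$, with $p$ large and $H\to\infty$. Then $\Lambda\sim2H^2/p$, so their condition fails, whereas $\rho_\Theta\to\sqrt2\gamma/\sigma$.
\end{remark}

When $r$ is bounded, nonlinear weights can improve the constant. As $r\to0$, the gain in the squared signal-to-noise ratio is $\rho^2/\rho_0^2\to e$.

\begin{theorem}[Exact and Partial Recovery, General]\label{thm:gen}
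Theorem \ref{thm:lin} holds with $\cD_L(\gamma)$ and $\rho_L$ replaced by $\cD(\gamma)$ and $\rho$.
\end{theorem}

\section{MINIMAX LOWER BOUNDS AND OPTIMALITY}

\begin{theorem}[Lower Bound, All Parameters]\label{thm:low}
For all $n\ge1$, $p\ge2$ and $\gamma>0$,
\[
\cR(\cD_L(\gamma))\ge\Psi_p(\gamma/\sigma)\quad\text{and}\quad\cR(\cD_L(\gamma))\ge c\Big(1\wedge\frac1{p\rho_0}\Big)e^{-C\rho_0^2}.
\]
\end{theorem}

Theorems \ref{thm:spec} and \ref{thm:low} prove (\ref{rate}). In particular, when $\rho_0\lesssim1$, the minimax risk in both models is of order
\[
1\wedge\Big(\frac{\sigma}{p\gamma}+\frac{\sigma^2\sqrt n}{\gamma^2p^{5/2}}\Big).
\]
So the rate $\sigma/(p\gamma)$, whose optimality MCL left open, is optimal when $n\lesssim\gamma^2p^3/\sigma^2$. For larger $n$ the second term takes over.

\begin{theorem}[Sharp Lower Bounds]\label{thm:sharp}
Let $(\mathcal C,\rho_*)$ be either $(\cD_L(\gamma),\rho_L)$ or $(\cD(\gamma),\rho)$.
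\begin{itemize}
\item[(i)] If $\limsup\rho_*^2/\log p<4$, then $\inf_{\tilde\pi}\sup_{\Theta\in\mathcal C,\pi}P(\tilde\pi\ne\pi)\to1$.
\item[(ii)] Suppose that $p\rho_0\to\infty$. For the general model, suppose also that $\rho_0\to\infty$, $r\to0$ or $r\to\infty$. Then $\cR(\mathcal C)\ge\Psi_p((1+o(1))\rho_*)$.
\end{itemize}
\end{theorem}

Under the conditions of (ii), we therefore have $\cR(\mathcal C)=\Psi_p((1+o(1))\rho_*)$. Part (i), Theorems \ref{thm:lin}--\ref{thm:gen} and Proposition \ref{prop} give the following.

\begin{corollary}[Sharp Threshold]\label{cor}
In either model, let $\gamma_c$ be the unique value of $\gamma$ at which $\rho_*^2=4\log p$, and fix $\delta\in(0,1)$. The minimax probability of error tends to $0$ if $\gamma\ge(1+\delta)\gamma_c$, and to $1$ if $\gamma\le(1-\delta)\gamma_c$. In both models,
\[
\gamma_c\sim\begin{cases}2\sigma\sqrt{\log p}&\text{if } n/(p^3\log p)\to0,\\[4pt]
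\sigma\Big(\dfrac{48\,n\log p}{e\,p^3}\Big)^{1/4}&\text{if } n/(p^3\log p)\to\infty.\end{cases}
\]
In the first case the spectral estimator attains the threshold.
\end{corollary}

\begin{remark}
Theorems 2 and 4 in the arXiv version of MCL display the exponent $\Gamma^2/(2\sigma^2)$. A difference of two scores has variance $2\sigma^2$, and Theorem \ref{thm:low} with (\ref{Psi}) shows that the best possible exponent is $\Gamma^2/(4\sigma^2)$. Also, by Theorem \ref{thm:spec}, the term of order $p^{-2}$ in their Theorem 6 cannot persist for large gaps.
\end{remark}

\section{DISCUSSION}

The order of the minimax risk and the exact recovery threshold are now known with no restriction on the dimensions. Two constants in partial recovery are not determined here. The first concerns bounded $p\rho_0$, where (\ref{rate}) shows that the risk does not vanish. The second concerns the general model when $r\asymp1$, $\rho_0$ is bounded and $p\rho_0\to\infty$. There we only place the risk between $\Psi_p((1+o(1))\rho_L)$ and $\Psi_p((1-o(1))\rho)$.

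The reweighted estimator uses $\sigma$ and $\gamma$, while the spectral estimator uses neither. Our proofs use the rotational invariance of Gaussian noise, and we make no claim for other noise distributions.

\section{PROOFS OF THE MAIN THEOREMS}

Throughout, $\sigma=1$, $q=p-1$, $\mu=\lambda^2$ and $\omega=\sqrt{\mu+n}/\mu$. In the upper bounds we take $\pi=id$, by equivariance. The four lemmas stated here are proved in Section 8.

We use Gaussian and spherical concentration and the Hoeffding and Bernstein inequalities (Vershynin, 2018), and two facts about an $n\times q$ standard Gaussian matrix $Z$ (Davidson and Szarek, 2001).
\begin{itemize}
\item[(F1)] With probability at least $1-2e^{-t^2/2}$, all $n\wedge q$ singular values of $Z$ lie within $\sqrt{n\wedge q}+t$ of $\sqrt{n\vee q}$.
\item[(F2)] For a set $A$ of unit vectors, $\E\sup_{w\in A}\|Z^\top w\|\le\E\sup_{w\in A}\ip wN+\sqrt q$.
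\end{itemize}
We also use that, by convexity, the root of a weighted average of squares of variables with $\psi_2$ norm at most $a$ has $\psi_2$ norm at most $a$.

\paragraph{Preliminaries.} Let $S=\Theta'^\top\Theta'$, and let $\Delta\ge0$ be the $n\times q$ matrix with columns $\Theta_{\cdot j+1}-\Theta_{\cdot j}$. For centered $x\in\R^p$ and $j,l\le q$, put
\[
(\partial x)_j=x_{j+1}-x_j,\qquad x\up_j=\sum_{i>j}x_i,\qquad K_{jl}=\frac{(j\wedge l)(p-j\vee l)}p,\qquad \|x\|_\uparrow=\max_j\frac{|x\up_j|}{K_{jj}}.
\]
Summation by parts gives, for centered $x$ and $y$,
\[
x\up=K\partial x,\qquad\ip xy=\ip{x\up}{\partial y},\qquad\Theta'x=\Delta x\up,\qquad\partial(Sx)=\Delta^\top\Delta x\up .
\]
The matrix $\Theta'\Theta'^\top=\Delta K\Delta^\top$ is strictly positive on the nonconstant rows of $\Theta$. By Perron's theorem, $\lambda$ is simple and $u\ge0$, so $v=\Theta'^\top u/\lambda$ is nondecreasing.

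Set $\beta_\Theta=\lambda/(\Gamma p)$. We have $\partial v\ge\Gamma/\lambda$, $s_p^2\ge p^3/16$ and $\sum_lK_{jl}=j(p-j)/2$. Therefore
\begin{equation}\label{basic}
\lambda\ge\Gamma s_p,\qquad\beta_\Theta\ge\frac{\sqrt p}4,\qquad v\up\ge\frac{\Gamma p}{4\lambda},\qquad\rho_\Theta=\frac\Gamma{\lambda\omega}=\frac1{p\,\omega\beta_\Theta}.
\end{equation}
For a pair $j<k$, write $m=k-j$, $D=\Theta_{\cdot k}-\Theta_{\cdot j}$ and $g=\ip uD=\lambda(v_k-v_j)\ge m\Gamma$. Since $\lambda u=\Delta v\up\ge(\min_lv\up_l)D$,
\begin{equation}\label{D}
\|D\|^2\le4\mu g/(\Gamma p).
\end{equation}

\paragraph{From pairs to permutations.} Let $P_{jk}$ be the probability that an estimator misorders $j<k$. Suppose that, for each small fixed $\eps>0$ and all large $p$,
\begin{equation}\label{pair}
P_{jk}\le\Phi\big(-(1-\eps)mx/\sqrt2\big)+2e^{-m^2x^2/\eps}+C_\eps e^{-c_\eps mpx^2}.
\end{equation}
If $\liminf x^2/\log p>4$, a union bound over adjacent pairs gives exact recovery. If $px\to\infty$, average (\ref{pair}) over all pairs. The second term contributes at most $C\sqrt\eps(px)^{-1}e^{-x^2}$. The third contributes at most $C_\eps(px)^{-2}e^{-c_\eps px^2/2}$, because $1/(e^y-1)\le e^{-y/2}/y$. The risk is thus at most $(1+C\sqrt\eps+o(1))\Psi_p((1-\eps)x)$. Letting $\eps\to0$ slowly gives $\Psi_p((1-o(1))x)$.

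\paragraph{Proof of Theorem \ref{thm:spec}.} We need one deterministic and one probabilistic lemma. The second does not involve monotonicity.

\begin{lemma}\label{lem:cone}
Let $\Theta\in\cD$ and $\Gamma>0$. Then (\ref{relrank}) holds. If $y$ and $\be$ are centered, $y\perp v$ and $(I-S/\mu)y=\be$, then $|y\up|\le9\beta_\Theta\|\be\|_\uparrow\,v\up$.
\end{lemma}

\begin{lemma}\label{lem:pert}
Let $A$ be an $n\times q$ matrix with singular values $\lambda>\lambda_2\ge\cdots$ and leading singular vectors $u,v$. Let $Z$ be standard Gaussian, and let $\hat v$ be a leading right singular vector of $A+Z$. Suppose that $\beta\ge\sqrt q+\sum_{k\ge2}\lambda_k/(\lambda-\lambda_k)$ and $0<\eps\le c$. There is an event $\Omega$, with $P(\Omega^c)\le C\exp\{-c\eps^2/(\omega\beta)^2\}$, on which $\|A+Z\|^2\ge n+\mu/2$ and $\ip{\hat v}v\ne0$. Moreover, for each fixed $x\perp v$, the vector $\be=(I-A^\top A/\mu)\hat v/\ip{\hat v}v$ satisfies
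\begin{align}
\|\ip x\be1_\Omega\|_{\psi_2}&\le C\omega\|x\|,\label{e1}\\
\big\|\big(\ip x\be-\ip{Zx}{\lambda u+Zv}/\mu\big)1_\Omega\big\|_{\psi_2}&\le C\omega\big(\eps\|x\|+\|Ax\|/\lambda\big).\label{e2}
\end{align}
\end{lemma}

Since $\be\perp v$, (\ref{e1}) holds for all $x$. Identify the centered vectors with $\R^q$, and apply Lemma \ref{lem:pert} to $A=\Theta'$ with $\beta=C\beta_\Theta$. This is allowed by (\ref{relrank}) and (\ref{basic}).

\emph{Step 1.} We show that, with probability at least $1-Ce^{-c\eps^2p^2\rho_\Theta^2}$,
\begin{equation}\label{good}
\ip{\hat v}v>0,\qquad\|\hat v-v\|\le\eps,\qquad|\hat v\up-v\up|\le\eps v\up .
\end{equation}
We may assume that $p\rho_\Theta$ is large, so that $\omega\sqrt q$ is small. On $\Omega$, write $\tilde v=\hat v/\ip{\hat v}v=v+y$. Then $y\perp v$ and $(I-S/\mu)y=\be$.

By (\ref{e1}), $\be\up_j/K_{jj}$ has $\psi_2$ norm at most $C\omega K_{jj}^{-1/2}$ on $\Omega$. Bound the maximum over $j$ by the $\ell_4$ norm and use $\sum_jK_{jj}^{-2}\le C$. Minkowski's inequality then shows that $\|\be\|_\uparrow$ has $\psi_2$ norm at most $C\omega$ on $\Omega$. Next, expand $y$ in the right singular basis. Since $\sum_{2\le k\le q}(1-\lambda_k^2/\mu)^{-2}\le C\beta_\Theta^2$, the variable $\|y\|$ has $\psi_2$ norm at most $C\omega\beta_\Theta$ on $\Omega$. By Lemma \ref{lem:cone} and (\ref{basic}), we have $\|y\|\le\eps/4$ and $|y\up|\le\eps v\up/4$ with the stated probability. This proves (\ref{good}) for $\tilde v/\|\tilde v\|$.

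It remains to exclude $\hat v=-\tilde v/\|\tilde v\|$. In that case $\Theta'\hat v=\Delta\hat v\up\le0$, so $\|(Y\hat v)_+\|\le\|(Z\hat v)_+\|$. Apply (F2) to the nonnegative unit vectors, together with Gaussian concentration. Outside an event of probability $e^{-c/\omega^2}$, this gives
\[
\|(Z\hat v)_+\|^2\le\big(\sqrt{n/2}+\sqrt q+c/\omega\big)^2<n/2+\mu/4 .
\]
But the sign rule gives $\|(Y\hat v)_+\|^2\ge\|YJ\|^2/2\ge n/2+\mu/4$, a contradiction.

\emph{Step 2.} Fix $j<k$, and let $x$ be the projection of $1_{\{k\}}-1_{\{j\}}$ onto $v^\perp$. Then $\|x\|^2\le2$ and $\|\Theta'x\|\le\|D\|$. On $\Omega$ and (\ref{good}), the identity $\tilde v=S\tilde v/\mu+\be$ gives
\[
\tilde v_k-\tilde v_j=\ip D{\Delta\tilde v\up}/\mu+\ip x\be\ge(1-\eps)g/\lambda+\ip x\be .
\]
Given $Zv$, the leading term $\ip{Zx}{\lambda u+Zv}/\mu$ in (\ref{e2}) is centered Gaussian. Its variance is at most $2(1+\eps)\omega^2$ except with probability $e^{-c\eps^2(\mu+n)}$, and $\mu\ge p^3\rho_\Theta^2/16$. By (\ref{e2}), the remainder exceeds $\sqrt\eps\,g/\lambda$ in absolute value with probability at most
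\[
2\exp\Big(-\frac{cg^2}{\eps\lambda^2\omega^2}\Big)+2\exp\Big(-\frac{c\eps g^2}{\omega^2\|D\|^2}\Big)\le2e^{-cm^2\rho_\Theta^2/\eps}+2e^{-c\eps mp\rho_\Theta^2},
\]
where we used (\ref{basic}) and (\ref{D}). Hence, for all $n$ and $p$,
\[
P_{jk}\le\Phi\big(-(1-3\sqrt\eps)m\rho_\Theta/\sqrt2\big)+2e^{-cm^2\rho_\Theta^2/\eps}+Ce^{-c\eps^2mp\rho_\Theta^2}.
\]
A fixed $\eps$ gives $P_{jk}\le Ce^{-cm^2\rho_\Theta^2}$, and summation gives the two nonasymptotic bounds. Replacing $\eps$ by $c\eps^2$ gives (\ref{pair}) with $x=\rho_\Theta$, and so the asymptotic statements. \qed

\paragraph{Proof of Theorems \ref{thm:lin} and \ref{thm:gen}.} Call a measurable $f\ge0$ \emph{admissible} if $f(x)-bx_+$ is bounded for some $b\ge0$. Consider the following two conditions, each required for all $t\ge0$:
\begin{align}
&\E f(t+N)\ge t,\qquad\E f(t+N)^2\le\alpha_0+\alpha_1t^2;\tag{G}\\
&\E(f(t+N)-t)^2\le\alpha_0+\alpha_1t^2.\tag{L}
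\end{align}

\begin{lemma}\label{lem:f}
Let $r,\eps>0$. Each of the following can be met by an admissible $f$ and some $\alpha_0,\alpha_1\ge0$:
\begin{itemize}
\item[(a)] condition (G), with $\alpha_0+\alpha_1r\le r/\kappa(r)+\eps$;
\item[(b)] condition (L), with $\alpha_0+\alpha_1r\le r(1-\kappa_L(r))+\eps$;
\item[(c)] condition (G), with $\alpha_0\le1/e+\eps$.
\end{itemize}
\end{lemma}

It suffices to bound the infimum over $(\tau,f)$ of the worst-case risk along subsequences on which $r\to r_*\in[0,\infty]$. If $r_*=\infty$, take $f(x)=x_+$, which satisfies (G) with $\alpha_0=\alpha_1=1$. If $r_*=0$, use (c). Otherwise use (a) at $r_*$ for the general model and (b) at $r_*$ for the linear model. Fix a small $\tau$. Constants may now depend on $f$ and $\tau$.

The matrices $Y^{(1)}$ and $Y^{(2)}$ are independent. Apply (\ref{good}) to the rescaled $Y^{(1)}$ with $\eps=\tau^2$, and put $t=\Theta'\hat v/(1+\tau^2)$. Except with probability $Ce^{-cp^2\rho_0^2}$,
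\[
(1-2\tau^2)\lambda u\le t\le\lambda u,\qquad\|\hat v-v\|\le\tau^2 .
\]
Condition on such a $Y^{(1)}$. By (\ref{split}), $X\sim N(t,I)$, and $X$ is independent of $\tilde Y$. The rows of $\tilde Y-\Theta$ are independent with covariance $(1+\tau^2)(I+\hat v\hat v^\top/\tau^2)$. So, given $w=f(X)$, the pair $j<k$ is misordered with probability
\begin{equation}\label{cond}
\Phi\Big(-\frac{\ip wD}{\|w\|\,\varsigma}\Big),\qquad\text{where }\varsigma^2\le\varsigma(g)^2:=(1+\tau^2)\Big(2+\frac{(g/\lambda+2\tau^2)^2}{\tau^2}\Big).
\end{equation}

By admissibility, the variables $w_i-bt_i$ are independent with bounded $\psi_2$ norms. By the Hoeffding and Bernstein inequalities, $\|w\|^2$ and $\|w-t\|^2$ exceed their means by at most $\tau(n+\mu)$, except with probability $Ce^{-c(n+\mu)}\le Ce^{-cp^3\rho_0^2}$.

Under (G), we have $\E\ip wD\ge\ip tD\ge(1-2\tau^2)\lambda g$. By Hoeffding's inequality and (\ref{D}), $\ip wD\ge(1-3\tau)\lambda g$ except with probability $e^{-cmp\gamma^2}$. Since $\mu\ge nr$, this gives
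\[
\frac{\ip wD}{\|w\|}\ge(1-3\tau)\,g\,\Big(\frac r{\alpha_0+\tau+(\alpha_1+\tau)r}\Big)^{1/2}.
\]
Under (L), in the linear model, both $t$ and $D$ are positive multiples of $u$. So $\ip wD/\|w\|$ is $g$ times the cosine of the angle between $w$ and $t$. This cosine is at least $(1-\|w-t\|^2/\|t\|^2)^{1/2}$, and
\[
\frac{\|w-t\|^2}{\|t\|^2}\le\frac{(\alpha_0+\tau)/r+\alpha_1+\tau}{1-4\tau^2}.
\]

Write $\rho_*$ for $\rho$ or $\rho_L$, according to the model. By Lemma \ref{lem:f} and Proposition \ref{prop}, for any $\eps>0$ we can choose $f$ and then $\tau$ so that $\ip wD/\|w\|\ge(1-\eps/2)g\rho_*/\gamma$ on these events, for large $p$. Finally, $g/\varsigma(g)$ increases with $g$, and $m\gamma/\lambda\le4/\sqrt p\le\tau^2$ for large $p$. Hence
\[
g/\varsigma(g)\ge m\gamma\{(1+\tau^2)(2+9\tau^2)\}^{-1/2}.
\]
For small $\tau$, (\ref{cond}) now gives (\ref{pair}) with $x=\rho_*\asymp\rho_0$. \qed

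\paragraph{Proof of Theorem \ref{thm:low}.} The next lemma replaces a random increment by its conditional mean.

\begin{lemma}\label{lem:rep}
Let $(X_i,U_i)$, $i\le n$, be i.i.d.\ with $0\le U_i\le M$. Put $f(X_1)=\E(U_1\mid X_1)$ and $I=\E f(X_1)^2$. For $s\in\R^m$ with $M\|s\|\le1$, let $P_s$ and $Q_s$ be the laws of $(X_i,U_is+N'_i)_{i\le n}$ and $(X_i,f(X_i)s+N'_i)_{i\le n}$, respectively. For every event $E$ and every $b\ge1$,
\[
P_s(E)\ge Q_s(E)^{1+1/b}e^{-C_b\chi},\qquad\chi=nM^2\|s\|^4I .
\]
If $U_1$ is constant, then $P_s=Q_s$ for all $s$.
\end{lemma}

Suppose that $s$ is uniform on $\{\pm\delta\}^m$. Under $Q$, given $X$, the coordinates of $s$ form independent testing problems, each with Bayes error $\Phi(-\delta\|f(X)\|)$. The maps $y\mapsto\Phi(-\sqrt y)$ and $y\mapsto y^{1+1/b}$ are convex. So, under $P$, any guess of a given sign is wrong with probability at least
\begin{equation}\label{sign}
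\Phi(-\delta\sqrt{nI})^{1+1/b}e^{-C_b\chi}.
\end{equation}

\emph{The first prior.} Let $\pi$ be uniform, let $T_1,\dots,T_n\geq0$ be bounded and i.i.d., and set
\[
\theta_{ij}=B+hT_i\big(j-(p+1)/2\big).
\]
For a large constant $B$, we have $\Theta\in\cD_L$ and $\Gamma=h\|\mathbf T\|$, where $\mathbf T=(T_i)$. The minimax risk is at least the Bayes risk minus $P(\Gamma<\gamma)$.

To bound the error on a given pair of columns, reveal the ranks of all other columns. The two missing ranks form a uniformly distributed pair $\{j,j+k\}$, and its two assignments are equally likely. Project each row onto two orthogonal directions: the centered linear profile with these two entries averaged, and the difference of the two columns. This gives the sufficient statistics
\[
X_i=aT_i+N_i,\qquad\pm\delta T_i+N_i',\qquad\text{with } a^2=h^2(s_p^2-k^2/2),\quad\delta=hk/\sqrt2 .
\]
If $\eps_k$ is the Bayes error for the sign, then the Bayes risk is at least
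\begin{equation}\label{genie}
\frac2{p(p-1)}\sum_{k=1}^{p-1}(p-k)\eps_k .
\end{equation}

Taking $T\equiv1$ and $h=\gamma/\sqrt n$ gives the bound $\Psi_p(\gamma)$. This also proves the second bound when $r\ge r_0$, for any fixed $r_0>0$.

For the remaining case we may assume $p\rho_0\ge1$, because increasing $\gamma$ shrinks the class. Let $r<r_0\le1/64$. If $U=T$ is Bernoulli$(\varpi)$ and $X=aT+N$, then
\begin{equation}\label{bern}
I\le\frac{\varpi^2}{1-\varpi}\int\frac{\varphi(x-a)^2}{\varphi(x)}\,dx=\frac{\varpi^2e^{a^2}}{1-\varpi}.
\end{equation}
Take $\varpi=32r$ and $h=1/(4s_p)$. Then $a\le1/4$, $\delta\le1$ and $\chi\le n\delta^2I\le Ck^2\rho_0^2$. By (\ref{sign}) with $b=1$, we have $\eps_k\ge ce^{-Ck^2\rho_0^2}$. So (\ref{genie}) is at least $c(p\rho_0)^{-1}e^{-C\rho_0^2}$. By Chernoff's bound,
\[
P(\Gamma<\gamma)=P\Big(\sum_iT_i<n\varpi/2\Big)\le e^{-4nr}\le e^{-p^2\rho_0^2/(2r_0)}.
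\]
This is less than half of the previous bound if $r_0$ is a small enough constant. \qed

\paragraph{Proof of Theorem \ref{thm:sharp}.} For (i), increase $\gamma$ so that $\rho_*^2=(4-\delta_0)\log p$ for a fixed $\delta_0\in(0,1)$. In both parts we then have $p\rho_0\to\infty$. Pass to a subsequence on which $r\to r_*\in[0,\infty]$ and $\rho_0$ either is bounded or tends to infinity. Fix $\eps'>0$, and choose a law for $(T,U)$ as follows.
\begin{itemize}
\item If $r_*=\infty$, take $U=T=1$. Then $P_s=Q_s$, so the conditions on $a$, $\chi$ and $\|s\|$ below are not needed.
\item If $r_*=0$, take $U=T\sim{}$Bernoulli$(r)$.
\item Otherwise, take a fixed law that attains the infimum defining $\kappa(r_*)$ or $\kappa_L(r_*)$ within a factor $1+\eps'/2$, with $U=T$ in the linear model. Setting $U=0$ on $\{T=0\}$ does not increase $I(T,U)$. Do so, and rescale $U$ so that $\E TU=\E T^2$.
\end{itemize}
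In all cases $T,U\le M$ and $U\le MT$ for a constant $M$. Let $(T_i,U_i)$ be i.i.d.\ copies, and put $h=(1+\eps)\gamma/\sqrt{n\E T^2}$. If $r_*<\infty$, then $hs_p\to1+\eps$.

Let $I_a=\E[\E(U\mid aT+N)^2]$. We use Proposition \ref{prop}, together with (\ref{bern}) if $r_*=0$ and the continuity of $a\mapsto I_a$ otherwise. They allow us to fix $\eps>0$ so small that, for large $p$,
\begin{equation}\label{info}
nh^2I_a\le(1+\eps')\rho_*^2\qquad\text{for all }a\in[1,1+2\eps].
\end{equation}
By Bernstein's inequality, $\|\mathbf T\|^2$ and $\ip{\mathbf T}{\mathbf U}$ lie within a factor $1\pm\eps/4$ of $n\E T^2$, except with probability $O(e^{-cp^3\rho_0^2})$. Here $c$ depends on $\eps$, $M$ and $r_*$. This probability is $o(\Psi_p(C\rho_0))$ for every fixed $C$, so it is negligible below.

\emph{Bounded $\rho_0$.} We need only treat the linear model, since $\rho\sim\rho_L$ when $r_*\in\{0,\infty\}$. Use the first prior, and fix a large $B_0$. Uniformly over $k\le B_0/\rho_0$, we have $a\to1+\eps$, $\delta\to0$ and $\chi=O(B_0^4/(p^3\rho_0^2))\to0$. By (\ref{sign}) and (\ref{info}),
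\[
\eps_k\ge(1-o(1))\,\Phi\big(-k\sqrt{1+\eps'}\rho_L/\sqrt2\big)^{1+1/b}.
\]
Insert this in (\ref{genie}). Then let $b\to\infty$, $B_0\to\infty$ and $\eps'\to0$, in this order. This proves (ii) for bounded $\rho_0$.

\emph{The second prior.} Now let $\rho_0\to\infty$. Put $m=\lfloor\vartheta p\rfloor$ for a small fixed $\vartheta$, and call the pairs $\{2l-1,2l\}$, $l\le m$, \emph{hard}. Let $\eta\in\R^p$ be centered, with increment $0$ inside each hard pair, $1+M$ immediately after each hard pair, and $1$ elsewhere. Let $\zeta$ equal $(-\frac12,\frac12)$ on each hard pair and $0$ elsewhere. Set
\[
\theta_{ij}=B+h(T_i\eta_j+U_i\zeta_j),
\]
with $B$ large, and let $\pi$ swap each hard pair independently with probability $1/2$.

The increment of $\Theta$ is $h\mathbf U$ inside a hard pair and at least $h\mathbf T$ elsewhere. So $\Theta\in\cD$, and $\Theta\in\cD_L$ if $U=T$. Also $|\|\eta\|/s_p-1|\le4(M+1)\vartheta$, so $a=h\|\eta\|\in[1,1+2\eps]$ if $\vartheta$ is small. Since $\eta\perp\zeta$,
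\[
\Theta'\Theta'^\top=h^2\big(\|\eta\|^2\mathbf T\mathbf T^\top+\|\zeta\|^2\mathbf U\mathbf U^\top\big).
\]
The norm of the second term is $O(p^{-2})$ times that of the first. Hence $\|u-\mathbf T/\|\mathbf T\|\|=O(p^{-2})$. On the Bernstein event above, $\Gamma\ge h\min\{\ip u{\mathbf T},\ip u{\mathbf U}\}\ge\gamma$ for large $p$.

Project each row onto $\eta$ and onto the $m$ differences within hard pairs. These directions are orthogonal, and the projections are sufficient. We obtain the model of Lemma \ref{lem:rep}, with $X_i=aT_i+N_i$ and $s$ uniform on $\{\pm\delta\}^m$, where $\delta=h/\sqrt2$. Here $\|s\|\to0$ and $\chi=O(\rho_*^2/p)$. By (\ref{sign}) and (\ref{info}), the Bayes risk is at least
\[
\frac{2m}{p^2}\,\Phi\big(-\sqrt{1+\eps'}\rho_*/\sqrt2\big)^{1+1/b}e^{-o(\rho_*^2)}=\frac1p\exp\Big\{-\big((1+\eps')(1+1/b)+o(1)\big)\frac{\rho_*^2}4\Big\}.
\]
With (\ref{Psi}), this completes the proof of (ii).

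For (i), under $Q$ all $m$ signs are guessed correctly with probability at most $\E\,\Phi(\delta\|f(X)\|)^m$. The variable $\|f(X)\|^2$ has mean $nI_a$ and variance at most $nM^2I_a$, and it is constant if $r_*=\infty$. By Chebyshev's inequality and (\ref{info}), $\delta^2\|f(X)\|^2\le(1+2\eps')\rho_*^2/2$ with probability tending to one. If $(1+2\eps')(4-\delta_0)<4$, then $m\,\Phi(-\sqrt{1+2\eps'}\rho_*/\sqrt2)\to\infty$. So every estimator fails under $Q$ with probability tending to one. Since $\chi\to0$, Lemma \ref{lem:rep} with $b=1$ and Jensen's inequality transfer this to $P$. \qed

\section{PROOFS OF THE TECHNICAL LEMMAS}

\paragraph{Proof of Lemma \ref{lem:cone}.} Let $\mathbf k=(K_{jj})_j$ and $\ell_l=\min(l,p-l)/p$. The formula for $K$ gives
\[
K_{jj}\,\ell_l\le K_{jl}\le K_{jj}.
\]
Put $H=\Delta^\top\Delta/\mu\ge0$, so that $Hv\up=\partial v$ and $KHv\up=v\up$. Put also
\[
L=\ip\ell{\partial v}\ge\frac\Gamma\lambda\cdot\frac{\lfloor p^2/4\rfloor}p\ge\frac2{9\beta_\Theta}.
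\]
The matrix $P=(K-\mathbf k\ell^\top)H$ is nonnegative, and $Pv\up=v\up-L\mathbf k$. Since $v\up$ and $\mathbf k$ are strictly positive, $P$ has spectral radius less than one. Thus $(I-P)^{-1}\ge0$ and $(I-P)^{-1}\mathbf k=v\up/L$.

The equation $(I-S/\mu)y=\be$ reads $(I-KH)y\up=\be\up$. So $(I-P)y\up-\be\up$ is a multiple of $\mathbf k$. Since $|\be\up|\le\|\be\|_\uparrow\mathbf k$, there is a scalar $a$ with
\[
|y\up-av\up|\le\|\be\|_\uparrow v\up/L .
\]
Take the inner product with $\partial v\ge0$, and use $\ip{y\up}{\partial v}=0$ and $\ip{v\up}{\partial v}=1$. This gives $|a|\le\|\be\|_\uparrow/L$, and the second assertion follows.

To prove (\ref{relrank}), let $x_j$ be the centered version of the step $1\{\cdot>j\}$. Then $\Theta'=\sum_j\Delta_{\cdot j}x_j^\top$, and $x_j\up$ is the $j$th column of $K$. Let $y_j\perp v$ solve $(I-S/\mu)y_j=x_j-v\up_jv$. We have $\|x_j\|_\uparrow\le1$ and $\|v\|_\uparrow\le\sum_l(\partial v)_l=v_p-v_1\le\sqrt2$. Computing the trace of $(S/\mu)(I-S/\mu)^{+}$ and applying the second assertion gives
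\[
\sum_{k\ge2}\frac{\lambda_k^2}{\mu-\lambda_k^2}=\sum_j(Hy_j\up)_j\le9\beta_\Theta\sum_j(1+\sqrt2v\up_j)(\partial v)_j\le26\beta_\Theta .
\]
Next, each $\theta'_{ij}$ lies between the mean of the first $j$ entries and the mean of the last $p+1-j$ entries of its row. Hence $\|\Theta'_{\cdot j}\|\le\lambda j^{-1/2}+\lambda(p+1-j)^{-1/2}$, and so
\[
\sum_k\lambda_k\le\sum_j\|\Theta'_{\cdot j}\|\le4\lambda\sqrt p\le16\lambda\beta_\Theta .
\]
Finally, $\lambda_k/(\lambda-\lambda_k)\le\lambda_k/\lambda+2\lambda_k^2/(\mu-\lambda_k^2)$, which proves (\ref{relrank}). \qed

\paragraph{Proof of Lemma \ref{lem:pert}.} We may assume $\omega\beta\le c\eps$, since otherwise $\Omega=\emptyset$ works. The event $\Omega$ is the intersection of the events introduced below. We write $V=O_\psi(a)$ if $V$ has $\psi_2$ norm at most $Ca$ on the events introduced so far.

\emph{Step 1: the resolvent is nearly isotropic.} Let $W=Z^\top Z-nI$. Apply (F1) to $Z$ and to its projection onto the column space of $A$. Since $\omega\ge\max(\sqrt n/\mu,1/\lambda)$ and $\omega\sqrt q\le c\eps$, we have
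\[
\|W\|\le\eps\mu,\qquad\|A^\top Z\|\le\eps\mu
\]
except with probability $Ce^{-c\eps^2/\omega^2}$. On this event, $\|A+Z\|^2-n$ lies in $\mathcal I=[(1-3\eps)\mu,(1+3\eps)\mu]$.

For $\zeta\in\mathcal I$, put $z=\sqrt{n+\zeta}$ and $R=(\zeta I-W)^{-1}$, so that $\|\mu R-I\|\le C\eps$. Define
\[
\cT=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},\qquad G=\begin{pmatrix}zI&-Z\\-Z^\top&zI\end{pmatrix}^{-1}=\begin{pmatrix}z^{-1}(I+ZRZ^\top)&ZR\\RZ^\top&zR\end{pmatrix}\succ0 .
\]
Let $m_1,m_2$ be the normalized traces of the diagonal blocks of $G$. Put $\theta=\sqrt{m_1m_2}$ and $D_0=\operatorname{diag}(\sqrt{m_1}I,\sqrt{m_2}I)$. Write $[\cdot]_0$ for the traceless part of a square matrix. Then $G=D_0(I+F)D_0$, where the symmetric matrix $F$ has blocks
\[
F_{11}=\frac{Q_1}{zm_1},\qquad F_{22}=\frac{Q_2}{\mu m_2/z},\qquad F_{12}=\frac{Q_3}{\lambda\theta},
\]
with $Q_1=[ZRZ^\top]_0$, $Q_2=\mu[R]_0$ and $Q_3=\lambda ZR$. The denominators satisfy $zm_1\ge1$, $\mu m_2/z=1+O(\eps)$ and $\lambda\theta\ge1/2$. We claim that, for fixed unit vectors $x,y$ of the appropriate dimensions,
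\begin{gather}
\sup_{\zeta\in\mathcal I}|x^\top Fy|=O_\psi(\omega),\label{iso1}\\
\sup_{\zeta\in\mathcal I}|x^\top(Q_2-[W]_0/\mu)y|=O_\psi(\eps\omega),\qquad\sup_{\zeta\in\mathcal I}|x^\top(Q_3-Z/\lambda)y|=O_\psi(\eps\omega).\label{iso2}
\end{gather}

To prove this, condition on the singular values of $Z$, on the event $\|W\|\le\eps\mu$. Let $\cN_0=O_\psi(1)$ be the least $t\geq0$ for which the bound in (F1) holds. Put $\nu=\sqrt{n+\mu}\ge\|Z\|$. The spectra of $Z^\top Z$ and $ZZ^\top$ lie in intervals of lengths $4\nu(\sqrt q+\cN_0)$ and $4\nu(\sqrt n+\cN_0)$, respectively. It follows that, with $(d_1,d_2,d_3)=(n,q,n\vee q)$,
\[
\|Q_l\|+\mu\|\partial_\zeta Q_l\|\le C\omega(\sqrt{d_l}+\cN_0),\qquad l=1,2,3.
\]
For $l=1$, note that $ZRZ^\top$ is the function $t\mapsto t/(z^2-t)$ of $ZZ^\top$. If $n>q$, its norm is at most $C\|Z\|^2/\mu$. If $n\le q$, then $z^2\le C\mu$, and this function is $C/\mu$-Lipschitz on the spectrum. The derivative in $\zeta$ is treated in the same way. At $\zeta=\mu$, the two matrices in (\ref{iso2}) obey the corresponding norm bounds with an extra factor $\eps$.

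The left and right singular bases of $Z$ may be taken independent and Haar distributed. Let $Q$ be any of the matrices above, with dimension parameter $d$. If $Q$ is symmetric, polarization reduces $x^\top Qy$ to centered quadratic forms of a uniform point on the sphere in $\R^d$. If $Q$ is rectangular, conditioning on the smaller basis reduces it to a linear form of such a point. By spherical concentration, $|x^\top Qy|/\|Q\|$ has conditional $\psi_2$ norm at most $C/\sqrt d$. This ratio is also at most $1$. Thus a bound $\|Q\|\le a(\sqrt d+\cN_0)$ implies $x^\top Qy=O_\psi(a)$. Apply this at $\zeta=\mu$, and integrate the derivative over $\mathcal I$, which has length $6\eps\mu$. This proves (\ref{iso1}) and (\ref{iso2}).

\emph{Step 2: the eigenvector equation.} From now on $z=\|A+Z\|$. The eigenvalues $\tau_k$ of $\cT$ are the numbers $\pm\lambda_k$ and zeros. We work in its eigenbasis, where $\tau_1=\lambda$ has eigenvector $\xi=(u,v)/\sqrt2$. Let $B$ be diagonal in this basis, with $b_1=0$ and $b_k=|\tau_k|/(\lambda-\tau_k)$ for $k\ge2$. Then $\|B\|\le\beta$ and $\tr B\le3\beta$. By (\ref{iso1}),
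\[
\cN:=\frac1\omega\max\Big\{|\xi^\top F\xi|,\ \frac{\|B^{1/2}F\xi\|}{\sqrt\beta},\ \frac{\|B^{1/2}FB^{1/2}\|_F}\beta\Big\}=O_\psi(1).
\]
We restrict to the event $\omega\beta\cN\le\eps$, whose complement has the required probability.

Since $z$ is the largest singular value of $A+Z$, we have $G^{-1}\succeq\cT$, and so $G\succeq G\cT G$. As $D_0\cT D_0=\theta\cT$, this reads $I+F\succeq\theta(I+F)\cT(I+F)$. Test it against $\xi$, and use $|\tau_k|\le2\lambda b_k$ for $k\ge2$:
\[
1+\omega\cN\ge\theta\lambda\big(1-2\omega\cN-2\omega^2\cN^2\beta\big).
\]
Hence $\theta\lambda\le1+C\omega\cN\le2$. Since $b_k\le\beta$, it follows that
\begin{equation}\label{gap}
1-\theta\tau_k\ge\tfrac12(1-\tau_k/\lambda),\qquad k\ge2 .
\end{equation}

Let $\hat u$ be the left singular vector paired with $\hat v$. Let $h$ be a nonzero multiple of $D_0^{-1}(\hat u,\hat v)$, and put $y=\cT h$. The equation $(\hat u,\hat v)=G\cT(\hat u,\hat v)$ becomes
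\begin{equation}\label{eig}
h=\theta(I+F)y,\qquad\text{that is,}\qquad(1-\theta\tau_k)h_k=\theta(Fy)_k .
\end{equation}
By (\ref{gap}), $|y_k|\le4b_k|(Fy)_k|$ for $k\ge2$. So $y=y_1\xi+B^{1/2}w$, where
\[
\|w\|\le4\|B^{1/2}Fy\|\le4\omega\cN\big(\sqrt\beta\,|y_1|+\beta\|w\|\big).
\]
Thus $\|w\|\le8\omega\cN\sqrt\beta\,|y_1|$. If $y_1=0$, then $y=0$ and $h=0$, which is impossible. We may therefore normalize so that $h_1=1$ and $y_1=\lambda$. Then
\[
\|w\|\le8\eps\lambda/\sqrt\beta,\qquad\|y-\lambda\xi\|\le8\eps\lambda,\qquad|1-\theta\lambda|=\theta|\xi^\top Fy|\le C\omega\cN\le C\eps .
\]

\emph{Step 3: linear forms.} By (\ref{eig}),
\[
\eta:=(I-\cT/\lambda)h=\theta\lambda F\xi+\theta FB^{1/2}w+(\theta-1/\lambda)y .
\]
For a fixed unit vector $x$, (\ref{iso1}) gives $\|B^{1/2}Fx\|=O_\psi(\omega\sqrt\beta)$. The last two displays therefore imply
\begin{equation}\label{eta}
\ip x\eta=O_\psi(\omega),\qquad\text{and}\qquad\ip x\eta=x^\top F\xi+O_\psi(\eps\omega)\quad\text{if }x\perp\xi .
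\end{equation}
Split $h=(h',h'')$ and $\eta=(\eta',\eta'')$ into their $\R^n$ and $\R^q$ parts. Then $\eta'=h'-Ah''/\lambda$ and $\eta''=h''-A^\top h'/\lambda$. Together with $h_1=1$, this gives
\[
(I-A^\top A/\mu)h''=\eta''+A^\top\eta'/\lambda,\qquad\ip v{h''}=1/\sqrt2-\ip u{\eta'}/2 .
\]
Our last restriction is to the event $|\ip u{\eta'}|\le\eps$. By (\ref{eta}), it fails with probability at most $Ce^{-c\eps^2/\omega^2}$. Since $h''$ is a multiple of $\hat v$, we obtain $\ip{\hat v}v\neq0$ and
\[
\be=(\sqrt2+O(\eps))(\eta''+A^\top\eta'/\lambda).
\]
Now (\ref{e1}) follows from (\ref{eta}). For (\ref{e2}), let $x\perp v$ be a unit vector. By (\ref{eta}), $\ip{Ax}{\eta'}/\lambda=O_\psi(\omega\|Ax\|/\lambda)$. By (\ref{eta}), (\ref{iso2}) and $\theta\lambda=1+O(\eps)$,
\[
\sqrt2\,\ip x{\eta''}=\ip{Zx}u/\lambda+x^\top[W]_0v/\mu+O_\psi(\eps\omega).
\]
Since $x^\top[W]_0v=\ip{Zx}{Zv}$, this proves (\ref{e2}). \qed

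\paragraph{Proof of Lemma \ref{lem:f} and Proposition \ref{prop}.} Write $X=T+N$. By Cauchy--Schwarz, $\E TU=\E[X\E(U\mid X)]\le\sqrt{(1+r)I(T,U)}$, so $\kappa(r)\ge r/(1+r)$. Clearly $\kappa\le\kappa_L\le1$. By (\ref{bern}), $\kappa_L(r)\le er/(1-r)$ for $r<1$. These bounds give the inequalities in the proposition and the limit at infinity.

Minimizing over $f$, and in the first case optimizing the scale of $U$, we find
\[
\frac r{\kappa(r)}=\sup_{\E T^2=r}\ \min_f\E\big[f(X)^2-2U(f(X)-T)\big],\qquad r(1-\kappa_L(r))=\sup_{\E T^2=r}\ \min_f\E(f(X)-T)^2 .
\]
The minimizers are $\E(U\mid X)$ and $\E(T\mid X)$, which are bounded and nonnegative. Both expectations are linear in the law of $(T,U)$. So both functions of $r$ are concave, finite and nonnegative on $(0,\infty)$, and the right sides vanish at $r=0$. This proves that $\kappa$ and $\kappa_L$ are continuous and nondecreasing. It also provides, at the given $r$, a supporting line $\alpha_0+\alpha_1r$ with $\alpha_0,\alpha_1\ge0$.

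\emph{Existence of weights.} For $t,s\geq0$, define in cases (a) and (b), respectively,
\[
L(f;t,s)=\E\big[f(t+N)^2-2s(f(t+N)-t)\big]-\alpha_1t^2,\qquad L(f;t,s)=\E(f(t+N)-t)^2-\alpha_1t^2 .
\]
For each finitely supported law on $(t,s)$, some bounded $f\ge0$ makes the average of $L$ at most $\alpha_0$. Since $L$ is convex in $f$, the separating hyperplane theorem shows that any finitely many of the sets
\[
\{f\in L^2(\varphi):\ f\ge0,\ L(f;t,s)\le\alpha_0+\delta\},\qquad t,s\ge0,\ \delta>0,
\]
have a common point. These sets are convex. They are closed, by Fatou's lemma and because $f\mapsto\E f(t+N)$ is continuous on $L^2(\varphi)$. So they are weakly closed. Those with $t=s=0$ are bounded, and hence weakly compact. Therefore some $f\ge0$ lies in all of them. In case (b) this $f$ satisfies (L). In case (a), taking $s=0$ and $s\to\infty$ shows that it satisfies (G), which forces $\alpha_1\ge1$.

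\emph{Admissibility.} For $R\ge1$, put $\chi_R(x)=1\wedge(2-x/R)_+$ and
\[
f_R=\chi_R\cdot(f\wedge R')+(1-\chi_R)x_+,\qquad f^{(t)}=\chi_R(t)f+(1-\chi_R(t))x_+ .
\]
The function $f_R$ is admissible. We claim that, for large $R'$ and all $t\ge0$,
\begin{equation}\label{trunc}
\E(f_R-f^{(t)})(t+N)^2\le C_f(1+t^2)/R^2 .
\end{equation}
Indeed, $f_R-f^{(t)}=(\chi_R-\chi_R(t))(f-x_+)-\chi_R\cdot(f-R')_+$. The second term has mean square at most $e^{2R^2}\E(f(N)-R')_+^2$, which tends to zero as $R'\to\infty$. For the first, $|\chi_R(t+N)-\chi_R(t)|^2$ is at most $(e^N+e^{-N})/R^2$, and it is at most $e^N/R^2$ when $t\le1$. Now use the identity $\E e^{\pm N}H(t+N)=e^{1/2}\E H(t\pm1+N)$ with $H=(f-x_+)^2$. As $\E H(t+N)\le C_f(1+t^2)$ for $t\ge0$, this proves (\ref{trunc}).

The function $x_+$ satisfies (G) with $(\alpha_0,\alpha_1)=(1,1)$ and (L) with $(\alpha_0,\alpha_1)=(1,0)$. Also $1-\chi_R(t)\le t/R$. By convexity and (\ref{trunc}), $f_R$ satisfies the required quadratic bound up to an error $C_f(1+t^2)/R$. In case (a), it also satisfies $\E f_R(t+N)\ge t-C_f(1+t)/R$. For large $R$, the function $f_R$ proves (b), and $(f_R+C_f/R)/(1-C_f/R)$ proves (a).

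\emph{Small $r$.} Let $f(x)=e^{x-3/2}$ for $x\le R$ and $f(x)=x$ for $x>R$, with $R$ large. If $t\le R/2$, then
\[
\E f(t+N)\ge e^{t-1}\Phi(R/2-1)\ge t\,\Phi(R/2-1).
\]
If $t\ge R/2$, then $\E f(t+N)\ge t-3\ge(1-6/R)t$, because $f(x)\ge x$ for $x\ge3$. Further, $\E f(N)^2\le1/e+o(1)$ as $R\to\infty$, and $\E f(t+N)^2\le\E f(N)^2+C_R(t+t^2)$. Use $C_Rt\le\eps/4+C_R^2t^2/\eps$, and multiply $f$ by a constant slightly larger than one. This proves (c).

Finally, for the function in (c), every pair $(T,U)$ with $\E T^2=r$ satisfies
\[
\E TU\le\E[f(X)\E(U\mid X)]\le\sqrt{(\alpha_0+\alpha_1r)I(T,U)}.
\]
Hence $\kappa(r)\ge r/(1/e+\eps+\alpha_1r)$. With the upper bound on $\kappa_L$, this gives $\kappa(r)\sim\kappa_L(r)\sim er$ as $r\to0$. \qed

\paragraph{Proof of Lemma \ref{lem:rep}.} Consider one row, and write $f=f(X)$ and $V=U-f$. Under $Q_s$, the likelihood ratio of that row is
\[
L=\E\big[\exp\{V\ip s{N'}-V^2\|s\|^2/2\}\mid X,N'\big].
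\]
It has mean one, and $L\ge e^{-1/2}$ by Jensen's inequality. Let $V'$ be a conditionally independent copy of $V$ given $X$. We use $e^y\le1+y+y^2$ for $|y|\le1$, and $\E(V^2\mid X)\le Mf$. These give
\[
\E_QL^2=\E e^{\|s\|^2VV'}\le1+\|s\|^4M^2I .
\]
For $y\ge e^{-1/2}$, we have $y^{-b}\le1-b(y-1)+C_b(y-1)^2$. So the product $L_n$ of the $n$ likelihood ratios satisfies $\E_QL_n^{-b}\le e^{C_b\chi}$. By H\"older's inequality,
\[
Q_s(E)\le P_s(E)^{b/(b+1)}(\E_QL_n^{-b})^{1/(b+1)},
\]
which proves the lemma. \qed

\end{document}
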